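\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\Xr}{X_{\mathrm{rad}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{#1:} \textsl{#2}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Normalized Solutions for the Laplacian and the $(2,q)$-Laplacian Under Berestycki--Lions Type Conditions}
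\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions with prescribed $L^2$-norm of scalar field equations in $\RN$, $N\ge2$, driven by the Laplacian or by the $(2,q)$-Laplacian. The nonlinearity is merely continuous, and it is restricted only by growth conditions at zero and at infinity. In the mass supercritical case we prove that, for every $m>0$, there is a positive solution of mass $m$, unless the zero-mass equation has a positive solution of mass at most $m$. No Ambrosetti--Rabinowitz condition, monotonicity condition or asymptotic power behavior is required. In low dimensions this gives a necessary and sufficient condition for solvability at every mass. The method also applies between the two mass critical exponents. The main point is to bound the Lagrange multiplier without a priori estimates: we penalize the constraint at a suitably chosen frequency, and show that critical points with too much mass cannot be approached from the mountain pass well.
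\end{abstract}

{\small\noindent 2020 \textit{Mathematics Subject Classification:} 35J20, 35J60, 35J92, 35B38, 35Q55}

\section{Introduction}

We look for pairs $(\lambda,u)$ which solve
\begin{equation}\label{eq}
-\cL u+\lambda u=f(u)\quad\text{in }\RN
\end{equation}
together with
\begin{equation}\label{mass}
\|u\|_2^2=m .
\end{equation}
Here $N\ge2$, the mass $m>0$ is given, and
\[
\cL=\sum_{j=1}^k\beta_j\Delta_{q_j},\qquad \beta_j>0,\qquad 2=q_1<\dots<q_k=:q,
\]
with $\Delta_ru=\diver(|\nabla u|^{r-2}\nabla u)$. The case $k=1$, in which $q=2$, is the Laplacian. The case $k=2$ is the $(2,q)$-Laplacian, and larger $k$ covers the Taylor approximations of the Born--Infeld operator. The two mass critical exponents are
\[
p_2:=2\Big(1+\frac2N\Big)\le q\Big(1+\frac2N\Big)=:p_q .
\]
We extend $f$ by $0$ to $(-\infty,0)$ and put $F(s):=\int_0^sf$. Solutions of \eqref{eq}--\eqref{mass} are the constrained critical points of
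\[
E(u):=\Psi(u)-\int_{\RN}F(u)\,dx,\qquad \Psi(u):=\sum_{j=1}^k\frac{\beta_j}{q_j}\|\nabla u\|_{q_j}^{q_j},
\]
on the space $X:=\{u\in H^1(\RN): |\nabla u|\in L^q(\RN)\}$. Its radial subspace is denoted by $\Xr$.

For the Laplacian with a fixed frequency $\lambda$, the existence theory has been essentially complete since Berestycki and Lions \cite{BL} and Berestycki, Gallou\"et and Kavian \cite{BGK}. Their hypotheses are growth conditions at zero and at infinity, together with a sign condition at a single point. The same level of generality has been reached for the prescribed mass problem in the mass subcritical case; see \cite{Sh,HT}.

The mass supercritical case is different. Jeanjean \cite{Je} obtained a mountain pass solution for every $m$ under the two-sided Ambrosetti--Rabinowitz condition
\begin{equation}\label{AR}
0<aF(s)\le sf(s)\le bF(s),\qquad p_2<a\le b<2^*;
\end{equation}
see also \cite{BdV,BS,IT}. Jeanjean and Lu \cite{JL20} replaced \eqref{AR} by growth conditions and the monotonicity of $(sf(s)-2F(s))/s^{p_2}$. Bieganowski and Mederski \cite{BM} used related differential inequalities and worked on the ball $\{\|u\|_2^2\le m\}$. Jeanjean, Zhang and Zhong \cite{JZZ} followed a global branch of solutions, for positive nonlinearities of class $C^1$ which behave like powers at zero and at infinity. Mass critical nonlinearities are studied in \cite{CGIT}, and recent work on particular models includes \cite{BeMa,Luo,MZ,SZ}.

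For nonhomogeneous operators, the supercritical case is treated in \cite{BY,BMP,CR}, for pure powers or under structural conditions of the above types. Baldelli and Ikoma \cite{BI} considered $\cL=\Delta+\Delta_q$ and $f(s)=\alpha s^{p-1}$ with $p_2<p<p_q$. Besides global and local minimizers, they found a mountain pass solution under a Liouville type assumption on the zero-mass equation.

In the supercritical results just quoted, the structure of $f$ is what bounds the Palais--Smale sequences or the solutions, and with them the multiplier $\lambda$. The basic question is whether growth conditions alone suffice, as they do when $\lambda$ is fixed. We answer it affirmatively, for every mass. To our knowledge, the answer is new already for the Laplacian.

\subsubsection*{Main Results}

We use the following conditions, where $q^*:=Nq/(N-q)$ if $q<N$.
\begin{enumerate}[label=(f\arabic*)]
\item $f\in C([0,\infty))$ and $f(s)=o(s)$ as $s\to0^+$.
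\item As $s\to\infty$, we have $f(s)=o(s^{q^*-1})$ if $q<N$, and $f(s)=O(\exp(\alpha s^{N/(N-1)}))$ for every $\alpha>0$ if $q=N$. Nothing is required if $q>N$.
\item $\limsup_{s\to0^+}F(s)/s^{p_2}\le0$.
\item $\limsup_{s\to\infty}F(s)/s^{p_q}=+\infty$ and $\liminf_{s\to\infty}F(s)/s^{p_q}>-\infty$.
\end{enumerate}
By a \emph{positive radial solution} we mean a solution $(\lambda,u)$ of \eqref{eq} with $u\in\Xr\cap C^2(\RN)$ and $u>0$. As in \cite[Theorem 1.5]{BI}, we consider the condition
\begin{enumerate}[label=(A)]
\item equation \eqref{eq} has no positive radial solution with $\lambda=0$ and $\|u\|_2^2\le m$.
\end{enumerate}

\begin{theorem}\label{t:main}
Let $N\ge2$ and assume {\rm(f1)--(f4)}. For every $m>0$ there is a positive radial solution $(\lambda,u)$ of \eqref{eq} such that
\begin{equation}\label{alt}
E(u)>0,\qquad \lambda\ge0,\qquad \|u\|_2^2\le m,\qquad \lambda\,\big(m-\|u\|_2^2\big)=0 .
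\end{equation}
In particular, if {\rm(A)} holds, then $\lambda>0$ and $\|u\|_2^2=m$.
\end{theorem}

Condition (A) is automatic in many cases, but it cannot be omitted.

\begin{proposition}\label{p:liou}
\begin{enumerate}[label={\rm(\roman*)}]
\item Assume {\rm(f1)} and {\rm(f2)}. Then {\rm(A)} holds for all $m>0$ in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $N\le3$ and $f(s)\ge-Cs^{1+4/N}$ for small $s>0$;
\item $N=4$ and $f(s)\ge0$ for small $s>0$;
\item $N\ge3$ and $sf(s)<2^*F(s)$ for all $s>0$.
\end{enumerate}
\item Let $\cL=\Delta$ and $f(s)=s^{p-1}-s^{a-1}$ with $2<a<p_2<p<2^*$. Then {\rm(f1)--(f4)} hold, and the masses of the positive radial solutions with $\lambda\ge0$ are bounded.
\end{enumerate}
\end{proposition}

The first half of (f4) is also necessary, and we obtain the following characterization.

\begin{theorem}\label{t:iff}
Let $f$ be continuous and satisfy {\rm(f2)}, with $f(s)=o(s^{1+4/N})$ as $s\to0^+$ and $\liminf_{s\to\infty}F(s)/s^{p_q}>-\infty$. Suppose that $N\in\{2,3\}$, or that {\rm(b)} or {\rm(c)} of Proposition \ref{p:liou} holds. Then \eqref{eq}--\eqref{mass} has a positive radial solution with $\lambda>0$ for every $m>0$ if and only if
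\[
\limsup_{s\to\infty}\frac{F(s)}{s^{p_q}}=+\infty .
\]
\end{theorem}

\begin{remark}
(i) For $\cL=\Delta$ and $N\le4$, every Sobolev subcritical continuous $f$ which is nonnegative near $0$, with $f(s)=o(s^{1+4/N})$ at $0$ and $F(s)/s^{2+4/N}\to\infty$ at infinity, admits a positive solution of every mass.

(ii) Much wilder nonlinearities are allowed. For instance, if $N\le4$ and $p>p_q$, with $p<q^*$ when $q<N$, then Theorem \ref{t:iff} applies to $F(s)=s^p\sin^2(\log(1+s))$. Here $F$ vanishes along a sequence tending to infinity, and $f$ changes sign infinitely often.

(iii) We do not claim that the solution has least energy, as it does in \cite{JL20,BM}. We also leave open the existence of infinitely many solutions at every mass under (f1)--(f4).
\end{remark}

The method covers two further regimes. In the first, (f3) is dropped, which includes the mixed case of \cite{So}. In the second, (f4) is replaced by
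\begin{enumerate}[label=(f5)]
\item $\limsup_{s\to\infty}F(s)/s^{p_q}\le0$.
\end{enumerate}
Set $m_0:=\inf\{\|u\|_2^2: u\in X,\ E(u)<0\}$.

\begin{theorem}\label{t:other}
Let $N\ge2$ and assume {\rm(f1)} and {\rm(f2)}. The conclusion of Theorem \ref{t:main} holds
\begin{enumerate}[label={\rm(\roman*)}]
\item for all sufficiently small $m>0$, if {\rm(f4)} holds;
\item for all $m>m_0$, if {\rm(f3)} and {\rm(f5)} hold.
\end{enumerate}
\end{theorem}

Part (ii) is the regime between the mass critical exponents. It extends \cite[Theorem 1.5]{BI}, in the range where the global infimum is negative, from powers to general nonlinearities. For the Laplacian, compare \cite{JL22}.

Let us describe the proof of Theorem \ref{t:main}. Under (f4) we know of no bound for Palais--Smale sequences at the mountain pass level. The configuration to be feared is a narrow spike with large positive energy, standing on a wide plateau which carries the mass and has large negative energy. We do not try to show that such solutions are absent. We replace the constraint by a convex penalization which confines the multiplier to an interval $[\e,\Lambda]$. The penalized functional has a critical point in the closure of the mountain pass well, and it remains to exclude that this point has mass greater than $m$.

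Two observations achieve this. First, if $\Lambda$ is tied to a record value of $F(s)/s^{p_q}$, then any such critical point has a wide plateau bounded by a thin wall. Second, moving the wall in either direction lowers the energy, and both sides are connected to negative energies below the critical level. When the excess of mass is small, the two sides are joined to each other by moving the spike. Hence the critical point does not touch the well. All these motions are deformations of the domain, so $f$ is never differentiated.

Several tools come from earlier work. Penalizing the mass constraint is an idea used in \cite{BES}, and the form of \eqref{alt} is that of \cite{BM}. The functional augmented by a dilation parameter is due to \cite{Je}, and the associated compactness condition to \cite{HT,IT}. The location of mountain pass points relative to sublevel sets goes back to Hofer \cite{Ho} and Pucci and Serrin \cite{PS}. Our radial deformations are a finite version of the test functions of Cabr\'e and Capella \cite{CC}. Second order information has been used to bound multipliers in \cite{CJS}, for power nonlinearities on metric graphs.

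Section \ref{s:pre} collects preliminary facts, and Section \ref{s:pen} treats the penalized problem. Section \ref{s:exc}, which is the core of the paper, excludes critical points with excess mass. Theorems \ref{t:main} and \ref{t:other} are proved in Section \ref{s:mp}, and Proposition \ref{p:liou} and Theorem \ref{t:iff} in Section \ref{s:liou}. Appendix \ref{app} contains the basic properties of radial solutions.

\subsubsection*{Notation}

We write $\|\cdot\|_r$ for the norm of $L^r(\RN)$ and $\|u\|_X:=\|u\|_2+\|\nabla u\|_2+\|\nabla u\|_q$. The ball of radius $r$ centered at $0$ is $B_r$, and $2^*:=2N/(N-2)_+$. Radial functions are identified with functions of $r=|x|$. Integrals without a domain are taken over $\RN$. The letter $C$ denotes positive constants which may change from line to line.

\section{Preliminaries}\label{s:pre}

Conditions (f1) and (f2) are assumed from now on. For $t\ge0$ set
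\[
G(t):=\sum_j\frac{\beta_j}{q_j}t^{q_j},\qquad A(t):=G'(t),\qquad H(t):=tA(t)-G(t),
\]
and extend $A$ to an odd function. Each $\Xi\in\{G,\ H,\ tA(t)\}$ satisfies
\begin{equation}\label{pow}
C^{-1}(t^2+t^q)\le\Xi(t)\le C(t^2+t^q),\qquad \Xi(yt)\le y^2\,\Xi(t)\quad(0\le y\le1).
\end{equation}
We also put
\[
K(u):=\sum_j\beta_j\|\nabla u\|_{q_j}^{q_j},\qquad J_\lambda(u):=E(u)+\frac\lambda2\|u\|_2^2,\qquad F_\lambda(s):=F(s)-\frac\lambda2s^2 ,
\]
so that $2\Psi\le K\le q\Psi$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|u\|_{p_r}^{p_r}\le C\|\nabla u\|_r^r\,\|u\|_2^{2r/N}\qquad(r=2,q).
\end{equation}

\begin{lemma}\label{l:cpt}
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $u\mapsto F(u)$ from $\Xr$ to $L^1(\RN)$ is bounded on bounded sets and sends weakly convergent sequences to convergent ones. Moreover $E\in C^1(\Xr)$.
\item Let $u_n\rightharpoonup u$ in $\Xr$, $\lambda_n\to\lambda\ge0$ and $J_{\lambda_n}'(u_n)\to0$ in $\Xr^*$. Then $J_\lambda'(u)=0$ and $E(u_n)\to E(u)$. If $\lambda>0$, then $u_n\to u$ in $X$.
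\end{enumerate}
\end{lemma}

\begin{proof}
We use Strauss' argument \cite{St,BL}. Let $u_n\rightharpoonup u$. Since $|u_n(x)|\le C|x|^{-(N-1)/2}$, for each $\sigma>0$ we have $|f(u_n)|\le\sigma|u_n|$ outside a fixed ball. On that ball, $F(u_n)$, $f(u_n)u_n$ and $f(u_n)\varphi$ with $\varphi\in X$ are uniformly integrable. This follows from (f2) and the Sobolev, Trudinger--Moser or Morrey inequality. By Vitali's theorem,
\[
F(u_n)\to F(u)\ \text{ in }L^1,\qquad \int f(u_n)(u_n-u)\to0,\qquad \int f(u_n)\varphi\to\int f(u)\varphi .
\]
The same bounds give the remaining assertions of (i) in the usual way.

For (ii), let $\Psi_\lambda:=\Psi+\frac\lambda2\|\cdot\|_2^2$. Then $\Psi_\lambda'(u_n)(u_n-u)\to0$, and convexity yields $\limsup\Psi_\lambda(u_n)\le\Psi_\lambda(u)$. By weak lower semicontinuity and uniform convexity, $\nabla u_n\to\nabla u$ in each $L^{q_j}$, and $u_n\to u$ in $L^2$ if $\lambda>0$. The conclusions follow.
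\end{proof}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{l:rad}
Let $\lambda\ge0$ and let $u\ne0$ be a critical point of $J_\lambda$ on $\Xr$. Then $(\lambda,u)$ is a positive radial solution and $u$ is nonincreasing. With $t:=-u'$, we have $t(r)=O(r)$ as $r\to0$ and
\begin{equation}\label{D}
D(r):=H(t(r))+F_\lambda(u(r))=(N-1)\int_r^\infty\frac{tA(t)}{\rho}\,d\rho>0\qquad(r\ge0).
\end{equation}
Moreover, the Pohozaev identity $J_\lambda(u)=K(u)/N$ holds.
\end{lemma}

All our existence results use the following geometric condition.
\begin{enumerate}[label=(G)]
\item There are $\rho_0>0$, $m'>m$ and $e\in\Xr$ with $\|e\|_2^2\le m$, $\Psi(e)>\rho_0$, $E(e)<0$ and
\[
\delta_0:=\inf\{E(u): u\in\Xr,\ \Psi(u)=\rho_0,\ \|u\|_2^2\le m'\}>0 .
\]
\end{enumerate}

\begin{lemma}\label{l:geo}
Condition {\rm(G)} holds for every $m>0$ under {\rm(f3)} and {\rm(f4)}, for all small $m>0$ under {\rm(f4)}, and for every $m>m_0$ under {\rm(f3)}.
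\end{lemma}

\begin{proof}
We take $m'=2m$.

Assume (f3), and let $u\in\Xr$ with $\|u\|_2^2\le m'$ and $\Psi(u)\le1$. By \eqref{GN} there is $\delta>0$ such that $\int_{\{|u|\le\delta\}}F(u)\le\Psi(u)/4$. If $q<N$, Sobolev's inequality gives
\[
\int_{\{|u|>\delta\}}|F(u)|\le C\Psi(u)^{q^*/q}.
\]
If $q\ge N$, then $\int_{\{|u|>\delta\}}F(u)^2\le C$. Moreover $|\{|u|>\delta\}|\le C\|u\|_r^r\le C\Psi(u)^4$ for a large $r$, by the Gagliardo--Nirenberg inequality. So $\int_{\{|u|>\delta\}}|F(u)|\le C\Psi(u)^2$ in this case. In both cases there is $\rho_0>0$ such that
\begin{equation}\label{well}
E(u)\ge\Psi(u)/2\qquad\text{if }\Psi(u)\le\rho_0\text{ and }\|u\|_2^2\le m'.
\end{equation}
If $m>m_0$, symmetrization provides $e\in\Xr$ with $\|e\|_2^2\le m$ and $E(e)<0$, and \eqref{well} forces $\Psi(e)>\rho_0$.

Without (f3), take $\rho_0=1$. If $\Psi(u_n)=1$ and $\|u_n\|_2\to0$, then $u_n\rightharpoonup0$ and $E(u_n)\to1$. Hence $\delta_0>0$ for small $m$.

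It remains to find $e$ under (f4). Choose $s_n\to\infty$ with $F(s_n)/s_n^{p_q}\to\infty$. Define $R_n$ by $|B_2|s_n^2R_n^N=m$, and let $e_n:=s_n\min\{1,(2-|x|/R_n)_+\}$. Then $\|e_n\|_2^2\le m$, and $\Psi(e_n)$ is comparable to $R_n^Ns_n^{p_q}$, which tends to infinity. Since $F\ge-Cs_n^{p_q}$ on $[0,s_n]$,
\[
E(e_n)\le R_n^N\big(Cs_n^{p_q}-|B_1|F(s_n)\big)\to-\infty. \qedhere
\]
\end{proof}

\section{A penalized problem}\label{s:pen}

In this section and the next one we assume (G). Set $c_0:=1+\max_{0\le\tau\le1}E(\tau e)$. Let $\Lambda\ge1$ be so large that
\begin{equation}\label{Lam}
\Lambda m\ge\max\{4,2c_0\},\qquad \frac\Lambda2(m'-m)+\inf\{E(u):u\in\Xr,\ \Psi(u)\le\rho_0,\ \|u\|_2^2\le m'\}\ge\delta_0 .
\end{equation}
Let $0<\e<\min\{1,m\}$ satisfy $\e(m+\Lambda)\le\min\{1,|E(e)|\}$. Fix a convex function $h\in C^1([0,\infty))$ with
\[
h(0)=0,\qquad 2h'=\e\ \text{ on }[0,m-\e],\qquad 2h'=\Lambda\ \text{ on }[m,\infty).
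\]
Then
\begin{equation}\label{h}
0\le h(m)\le\tfrac12\min\{1,|E(e)|\},\qquad 0\le\mu h'(\mu)-h(\mu)\le\Lambda m/2\quad(\mu\ge0).
\end{equation}
On $\Xr$ we consider
\[
I(u):=E(u)+h(\|u\|_2^2).
\]
We have $I'(u)=J_\lambda'(u)$ with $\lambda=2h'(\|u\|_2^2)\in[\e,\Lambda]$, and
\begin{equation}\label{IJ}
I(u)=J_\Lambda(u)+h(m)-\Lambda m/2\qquad\text{if }\|u\|_2^2\ge m .
\end{equation}
Define
\begin{gather*}
\cT:=\{u\in\Xr:\Psi(u)>\rho_0,\ I(u)<0\},\\
\Gamma:=\{\gamma\in C([0,1],\Xr):\gamma(0)=0,\ \gamma(1)\in\cT\},\qquad c:=\inf_{\gamma\in\Gamma}\max_{[0,1]}I\circ\gamma .
\end{gather*}
The path $\tau\mapsto\tau e$ belongs to $\Gamma$. Every $\gamma\in\Gamma$ meets the boundary of $\{\Psi<\rho_0,\ \|u\|_2^2<m'\}$, where $I\ge\delta_0$ by (G) and \eqref{Lam}. Hence
\begin{equation}\label{cb}
\delta_0\le c\le c_0 ,
\end{equation}
with bounds independent of $\Lambda$ and $\e$. The \emph{well} $\cO$ is the path component of $0$ in $\{I<c\}$. By the definition of $c$,
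\begin{equation}\label{OT}
\text{no point of $\cO$ can be joined to $\cT$ by a path in $\{I<c\}$.}
\end{equation}

Let $T_\theta u:=u(e^{-\theta}\,\cdot)$. The functional
\[
\widetilde I(\theta,u):=I(T_\theta u)=\sum_j\frac{\beta_j}{q_j}e^{(N-q_j)\theta}\|\nabla u\|_{q_j}^{q_j}-e^{N\theta}\int F(u)+h\big(e^{N\theta}\|u\|_2^2\big)
\]
is of class $C^1$ on $\R\times\Xr$. With $P(u):=\partial_\theta\widetilde I(0,u)$ and $\mu=\|u\|_2^2$, a computation gives
\begin{equation}\label{KP}
K(u)=N\big(I(u)+\mu h'(\mu)-h(\mu)\big)-P(u).
\end{equation}

\begin{lemma}\label{l:psp}
If $I(u_n)\to c$, $I'(u_n)\to0$ and $P(u_n)\to0$, then $(u_n)$ has a convergent subsequence. In particular,
\[
\cK:=\{u\in\Xr: I(u)=c,\ I'(u)=0,\ P(u)=0\}
\]
is compact.
\end{lemma}

\begin{proof}
By \eqref{KP} and \eqref{h}, $K(u_n)$ is bounded. We show that $\|u_n\|_2$ is bounded. Choose $\delta>0$ with $|f(s)|\le\e|s|/2$ for $|s|\le2\delta$. Let $\phi$ be the odd function given by $\phi(s)=\min\{s,(2\delta-s)_+\}$ for $s\ge0$. Since $|\phi'|\le1$ and $s\phi(s)\ge\phi(s)^2$,
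\[
o(1)\big(1+\|\phi(u_n)\|_2\big)\ge I'(u_n)\phi(u_n)\ge-K(u_n)+\frac\e2\|\phi(u_n)\|_2^2 .
\]
Thus $\|\phi(u_n)\|_2$ is bounded.

The function $w_n:=\min\{u_n^2,\delta^2\}$ satisfies $|\nabla w_n|\le2|\phi(u_n)||\nabla u_n|$. By Sobolev's inequality it is bounded in $L^{N/(N-1)}$, so $\Omega_n:=\{|u_n|>\delta\}$ has bounded measure. The Faber--Krahn inequality gives
\[
\|(|u_n|-\delta)_+\|_2\le C|\Omega_n|^{1/N}\|\nabla u_n\|_2 .
\]
Therefore $(u_n)$ is bounded in $X$. Lemma \ref{l:cpt} (ii) now applies to a subsequence, because $2h'\in[\e,\Lambda]$.
\end{proof}

We recall the quantitative deformation lemma \cite[Lemma 2.3]{Wi}. Let $\varphi$ be a $C^1$ functional on a Banach space $Y$, let $S\subset Y$, and let $\sigma>0$. Suppose that $\|\varphi'(z)\|\ge8\sigma$ whenever $|\varphi(z)-c|\le2\sigma^2$ and $\dist(z,S)\le2\sigma$. Then there is a continuous map $\omega:Y\to Y$ such that $\|\omega(z)-z\|\le\sigma$ for all $z$, $\omega(z)=z$ if $\varphi(z)<c-2\sigma^2$, and $\varphi(\omega(z))\le c-\sigma^2$ if $z\in S$ and $\varphi(z)\le c+\sigma^2$.

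\begin{proposition}\label{p:well}
$\cK\cap\overline\cO\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose not. Since $\cK$ is compact, there is $d>0$ with $\dist(\cK,\overline\cO)\ge4d$, where the distance to the empty set is $+\infty$. Choose $\gamma_n\in\Gamma$ with $\max I\circ\gamma_n\le c+n^{-2}$. Let $\tau_n$ be the first time at which $\dist(\gamma_n(\tau),\cK)=d$, and let $\tau_n=1$ if there is no such time. Put $S_n:=\{0\}\times\gamma_n([0,\tau_n])$.

We claim that, for large $n$, the deformation lemma applies to $\widetilde I$, $S_n$ and $\sigma=1/n$. Otherwise, along a subsequence, there are $(\theta_n,v_n)$ such that
\[
\dist((\theta_n,v_n),S_n)\to0,\qquad \widetilde I(\theta_n,v_n)\to c,\qquad \widetilde I'(\theta_n,v_n)\to0 .
\]
Then $\theta_n\to0$, and $T_{\theta_n}v_n$ satisfies the assumptions of Lemma \ref{l:psp}. So a subsequence of $(v_n)$ converges to a point of $\cK$. This contradicts $\dist(v_n,\cK)\ge d-o(1)$.

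Let $\omega_n$ be the resulting map and write $\omega_n(0,\gamma_n(\tau))=(\theta_n(\tau),v_n(\tau))$. For large $n$, the path
\[
\widetilde\gamma_n(\tau):=T_{\theta_n(\tau)}v_n(\tau),\qquad0\le\tau\le\tau_n,
\]
starts at $0$ and lies in $\{I<c\}$. Hence it lies in $\cO$. If $\tau_n=1$, then $\widetilde\gamma_n(1)=\gamma_n(1)\in\cT$, contrary to \eqref{OT}. If $\tau_n<1$, choose $u_n\in\cK$ with $\|\gamma_n(\tau_n)-u_n\|_X=d$. With $\theta=\theta_n(\tau_n)$, which tends to $0$, the compactness of $\cK$ gives
\[
\|\widetilde\gamma_n(\tau_n)-u_n\|_X\le\|T_\theta\|\,(d+1/n)+\|T_\theta u_n-u_n\|_X\le d+o(1).
\]
This contradicts the choice of $d$.
\end{proof}

\section{Critical points with excess mass}\label{s:exc}

Our goal is to choose $\Lambda$, independently of $\e$, so that every point of $\cK\cap\overline\cO$ has mass at most $m$. Throughout this section,
\begin{equation}\label{exc}
u\in\cK,\qquad \|u\|_2^2>m,\qquad t:=-u' .
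\end{equation}
Thus Lemma \ref{l:rad} applies with $\lambda=\Lambda$. By \eqref{KP} we have $K(u)=N(c-h(m)+\Lambda m/2)$. So \eqref{Lam}, \eqref{h} and \eqref{cb} give
\begin{equation}\label{Kb}
\frac{N\Lambda m}4\le K(u)\le N\Lambda m .
\end{equation}

We begin with radial deformations. Call $\zeta\in C^1([0,\infty))$ \emph{admissible} if $\zeta(0)=0$ and $\zeta'$ has compact support. If moreover $|\zeta'|\le1/2$ and $v\in\Xr$, define $v^\zeta\in\Xr$ by
\[
v^\zeta(r+\zeta(r))=v(r).
\]
The linear maps $v\mapsto v^\zeta$ are uniformly bounded. By the density of smooth functions, $v^\zeta$ depends continuously on $(\zeta,v)$ when $\zeta$ varies in a finite dimensional space. A change of variables gives
\begin{equation}\label{cv}
J_\Lambda(v^\zeta)=\int\Big[G\Big(\frac{|v'|}{1+\zeta'}\Big)-F_\Lambda(v)\Big](1+\zeta')\Big(1+\frac\zeta r\Big)^{N-1}dx .
\end{equation}
In the same way,
\begin{equation}\label{cv2}
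\|v^\zeta\|_2^2=\int v^2(1+\zeta')\Big(1+\frac\zeta r\Big)^{N-1}dx\ge2^{-N}\|v\|_2^2,\qquad \Psi(v^\zeta)\ge C^{-1}\Psi(v).
\end{equation}

\begin{lemma}\label{l:def}
There are $C_1,c_1>0$, depending only on $N$ and $q$, such that for every admissible $\zeta$ with $|\zeta'|\le1/2$,
\[
J_\Lambda(u^\zeta)-J_\Lambda(u)\le Q(\zeta):=\int tA(t)\Big(C_1\zeta'^2-c_1\frac{\zeta^2}{r^2}\Big)dx .
\]
\end{lemma}

\begin{proof}
Put $\Phi:=r+\zeta$ and $y:=\Phi/r\in[\frac12,\frac32]$. In \eqref{cv} we substitute $-F_\Lambda(u)=H(t)-D$. We have
\[
\big(G(t/\Phi')+H(t)\big)\Phi'=tA(t)+B,\qquad B:=\Phi'\Big[G\Big(\frac t{\Phi'}\Big)-G(t)-A(t)\Big(\frac t{\Phi'}-t\Big)\Big].
\]
Taylor's formula, applied to each power in $G$, gives $0\le B\le C\,tA(t)\zeta'^2$. By \eqref{D} and Fubini's theorem,
\[
\int_0^\infty D\,\Phi^{N-1}\Phi'\,dr=\frac{N-1}N\int_0^\infty tA(t)\frac{\Phi^N}r\,dr .
\]
Hence
\[
J_\Lambda(u^\zeta)=\int By^{N-1}dx+\int tA(t)\Big(y^{N-1}-\frac{N-1}Ny^N\Big)dx .
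\]
The function $y^{N-1}-\frac{N-1}Ny^N$ has derivative $(N-1)y^{N-2}(1-y)$. So it is at most $\frac1N-c_1(y-1)^2$ on $[\frac12,\frac32]$. Since $J_\Lambda(u)=K(u)/N$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:side}
Suppose that $u\in\overline\cO$, and let $\zeta$ be admissible with $Q(\zeta)<0$. Then for every small $a>0$, at least one of $u^{a\zeta}$ and $u^{-a\zeta}$ belongs to $\cO$.
\end{lemma}

\begin{proof}
Let $g_v(a):=J_\Lambda(v^{a\zeta})$. By \eqref{cv} and Lemma \ref{l:cpt} (i), $g_v$ is smooth near $a=0$, and $g_v''(a)$ is continuous in $(a,v)$. Lemma \ref{l:def} gives $g_u(a)\le g_u(0)+a^2Q(\zeta)$, so $g_u''(0)<0$. Hence there are $a_0>0$ and a ball $U_0$ centered at $u$ such that
\[
g_v''(a)<0\quad\text{and}\quad\|v^{a\zeta}\|_2^2>m\qquad\text{for }|a|\le a_0,\ v\in U_0 .
\]
By \eqref{IJ}, in this range $I(v^{a\zeta})$ and $g_v(a)$ differ by a fixed constant.

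Fix $a\in(0,a_0]$. Since $I(u^{\pm a\zeta})<c$, there is a ball $U\subset U_0$ centered at $u$ with $I(w^{\pm a\zeta})<c$ for all $w\in U$. Pick $v\in U\cap\cO$. By concavity, $g_v$ decreases from $0$ to $b$ for one of the choices $b=\pm a$. Thus $v^{b\zeta}\in\cO$. The path $((1-\tau)v+\tau u)^{b\zeta}$, $0\le\tau\le1$, stays in $\{I<c\}$, and so $u^{b\zeta}\in\cO$.
\end{proof}

We now assume (f4) and choose the frequency. There is a sequence $s_n\to\infty$ such that
\[
L_n:=\frac{F(s_n)}{s_n^{p_q}}=\max_{1\le s\le s_n}\frac{F(s)}{s^{p_q}}\to\infty .
\]
For a number $\eta\in(0,1]$ to be fixed below, we set
\[
\Theta:=F(s_n),\qquad \ell:=s_n\Theta^{-1/q},\qquad \Lambda=\Lambda_n:=\frac{\eta\,\Theta}{s_n^2},\qquad \kappa:=(\eta/4)^{1/(p_q-2)} .
\]
The dependence of $\Theta$ and $\ell$ on $n$ is not displayed. Note that $\Lambda_n\to\infty$. Since $Np_q/q=N+2$,
\begin{equation}\label{mu}
\mu_n:=s_n^2\ell^N=L_n^{-N/q}\to0 .
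\end{equation}
We have $|F(s)|\le Cs^2$ on $[0,1]$ and $-Cs^{p_q}\le F(s)\le L_ns^{p_q}$ on $[1,s_n]$. Therefore, for large $n$,
\begin{equation}\label{Fb}
F_\Lambda(s_n)\ge\frac\Theta2,\qquad F_\Lambda\ge-\Theta\ \text{ on }[0,s_n],\qquad F_\Lambda(s)\le-\frac\Lambda4s^2\ \text{ on }[0,\kappa s_n].
\end{equation}
By \eqref{D}, $F_\Lambda(u(0))>0$, and hence $u(0)>\kappa s_n$. Let $R>0$ be the first radius at which $u=\kappa s_n$. In the rest of this section, the constants and the meaning of ``large $n$'' do not depend on $\e$ or on $u$.

\begin{lemma}\label{l:prof}
Assume {\rm(f4)}. There are $\eta\in(0,1]$ and $C_*>0$ such that the following statements hold for large $n$, with $r_*:=C_*\ell$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $u\le s_n$ on $[r_*,\infty)$;
\item $C^{-1}s_n^2R^N\le\|u\|_2^2\le Cs_n^2R^N$, and in particular $R/\ell\ge C^{-1}\mu_n^{-1/N}\to\infty$;
\item $\displaystyle\int_{\{|x|>r_*\}}tA(t)\,dx\le C\,\Theta\ell R^{N-1}$ and $\displaystyle\int_{\{R<|x|<2R\}}tA(t)\,dx\ge C^{-1}\Theta\ell R^{N-1}$.
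\end{enumerate}
\end{lemma}

\begin{proof}
Until $\eta$ is fixed, $C$ denotes constants which do not depend on $\eta$. We may assume $\Theta\ge1$.

\step{Step 1}{Estimates outside $B_{r_*}$.}

Let $r_1:=\inf\{r\ge0:u(r)\le s_n\}$, and let $r\ge r_1$ with $r>0$. For $\rho\ge r$, \eqref{D} and \eqref{Fb} give $H(t(\rho))\le D(r)+\Theta$. By \eqref{pow},
\[
A(t(\rho))\le C(D(r)+\Theta)^{1-1/q}.
\]
We insert this in \eqref{D} and use $\int_r^\infty t\,d\rho=u(r)\le s_n$. The result is
\[
\frac{D(r)}\Theta\le C\,\frac\ell r\Big(1+\frac{D(r)}\Theta\Big)^{1-1/q}.
\]
The function $z\mapsto z(1+z)^{1/q-1}$ is increasing. So there is $C_*$, independent of $\eta$, such that $D(r)<\Theta/2$ whenever $r\ge\max\{r_1,C_*\ell\}$. If $r_1>0$, then $D(r_1)\ge F_\Lambda(s_n)\ge\Theta/2$. Hence $r_1<r_*$. This proves (i), and also
\begin{equation}\label{Aup}
A(t)\le C\Theta^{1-1/q}=C\,\frac{\Theta\ell}{s_n}\qquad\text{on }[r_*,\infty).
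\end{equation}

\step{Step 2}{Decay outside $B_R$.}

For $r\ge R$, \eqref{D} and \eqref{Fb} give $H(t)\ge\frac\eta4\Theta(u/s_n)^2$. On the other hand, $H(ys_n/\ell)\le Cy^2\Theta$ for $0\le y\le1$, by \eqref{pow}. Thus there is $c_\eta>0$ such that
\begin{equation}\label{dec}
t\ge c_\eta\,u/\ell\qquad\text{and}\qquad u(r)\le s_ne^{-c_\eta(r-R)/\ell}\qquad\text{for }r\ge R .
\end{equation}

\step{Step 3}{Proof of {\rm(ii)}.}

The function $(u-s_n)_+$ vanishes outside $B_{r_*}$. By \eqref{Kb}, $\|\nabla u\|_q^q\le Cm\eta\,s_n^{q-2}\ell^{-q}$. The Poincar\'e and H\"older inequalities yield
\[
\int_{B_{r_*}}u^2\le C\ell^{2+N(1-2/q)}\|\nabla u\|_q^2+Cs_n^2\ell^N\le C(m\eta)^{2/q}\mu_n^{1-2/q}+C\mu_n .
\]
We fix $\eta$ so small that the right-hand side is at most $m/2$ for large $n$. From now on the constants may depend on $\eta$. By (i) and \eqref{dec},
\[
\frac m2\le\frac12\|u\|_2^2\le\int_{\{|x|>r_*\}}u^2\le Cs_n^2(R+\ell)^N .
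\]
In view of \eqref{mu}, this forces $R/\ell\to\infty$ and gives the upper bound in (ii). The lower bound follows from $u\ge\kappa s_n$ on $B_R$.

\step{Step 4}{Proof of {\rm(iii)}.}

By (i) and \eqref{dec},
\[
\int_{r_*}^\infty t\,r^{N-1}dr\le s_nR^{N-1}+(N-1)\int_R^\infty u\,r^{N-2}dr\le Cs_nR^{N-1}.
\]
Together with \eqref{Aup}, this is the first inequality. Next, let $R'>R$ satisfy $u(R')=\kappa s_n/2$. By \eqref{dec}, $R'\le R+C\ell\le2R$. On $[R,R']$ we have $t\ge C^{-1}s_n/\ell$, so that $A(t)\ge C^{-1}\Theta\ell/s_n$. Since $\int_R^{R'}t\,dr=\kappa s_n/2$, the second inequality follows.
\end{proof}

\begin{proposition}\label{p:super}
Assume {\rm(f4)} and let $\Lambda=\Lambda_n$ with $n$ large. Then $\|u\|_2^2\le m$ for every $u\in\cK\cap\overline\cO$.
\end{proposition}

\begin{proof}
Suppose that $u\in\overline\cO$ satisfies \eqref{exc}. We may assume $R>8\max\{r_*,\ell\}$. Put $W:=\Theta\ell R^{N-1}$. By Lemma \ref{l:prof} (ii) and \eqref{mu},
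\begin{equation}\label{W}
W\ge C^{-1}\Theta\ell^N\mu_n^{-(N-1)/N}=C^{-1}L_n^{1-1/q}s_n^{p_q-2}\to\infty .
\end{equation}

\step{Claim 1}{There is an admissible $\zeta$ with $0\le\zeta'\le1$, $\zeta=0$ on $[0,R/2]$ and $Q(\zeta)\le-W/C$.}

Since $\int_{R/2}^Rt\,dr\le s_n$, the open set $Z:=\{r\in(R/2,R):t(r)<8s_n/R\}$ has measure at least $3R/8$. Choose $\zeta'$ continuous and supported in $Z$, with values in $[0,1]$ and integral $R/4$, and let $\zeta(0)=0$. By \eqref{pow}, $tA(t)\le C(\ell/R)^2\Theta$ on $Z$. Also $\zeta/r\ge1/8$ on $[R,2R]$. Lemma \ref{l:prof} (iii) therefore gives
\[
Q(\zeta)\le C\Theta\ell^2R^{N-2}-C^{-1}W=\Big(C\frac\ell R-C^{-1}\Big)W,
\]
and the claim follows because $R/\ell\to\infty$.

\step{Claim 2}{$u^{a\zeta}\notin\cO$ for $0<a\le1/2$, and $\|u\|_2^2<2^Nm$.}

Let $0<|a|\le1/2$. If $\|u^{a\zeta}\|_2^2\ge m$, then \eqref{IJ}, Lemma \ref{l:def} and Claim 1 give
\begin{equation}\label{drop}
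I(u^{a\zeta})\le c-a^2W/C<c .
\end{equation}
For $|a|=1/2$ and large $n$, the middle expression is negative, by \eqref{cb} and \eqref{W}. Moreover $\Psi(u^{a\zeta})\ge\Lambda m/C>\rho_0$, by \eqref{cv2} and \eqref{Kb}. So $u^{a\zeta}\in\cT$ in that case.

For $a>0$ we have $\|u^{a\zeta}\|_2^2\ge\|u\|_2^2>m$, since $\zeta,\zeta'\ge0$. Thus the points $u^{a\zeta}$, $0<a\le1/2$, are joined to $\cT$ in $\{I<c\}$. By \eqref{OT} they do not belong to $\cO$. Lemma \ref{l:side} then shows that
\begin{equation}\label{in}
u^{-a\zeta}\in\cO\qquad\text{for all small }a>0 .
\end{equation}
If $\|u\|_2^2\ge2^Nm$, then by \eqref{cv2} the estimate \eqref{drop} also holds for all $a\in[-1/2,0)$. The points in \eqref{in} would then be joined to $\cT$ in $\{I<c\}$, which contradicts \eqref{OT}.

\step{Claim 3}{There is an admissible $\xi$ supported in $[0,2r_*]$ with $Q(\xi)<0$.}

By Claim 2 and Lemma \ref{l:prof} (ii), $s_n^2R^N\le C$. Hence
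\[
W=\eta^{-1}\Lambda\,s_n^2R^N\,\frac\ell R=o(\Lambda).
\]
From Lemma \ref{l:prof} (iii) and \eqref{Kb} we infer that
\[
\int_{\{|x|>r_*\}}tA(t)\,dx=o(\Lambda),\qquad \int_{B_{r_*}}tA(t)\,dx\ge\frac{N\Lambda m}8 .
\]
For $0<\sigma<r_*$, choose an admissible $\xi$ with $\xi=r_*$ on $[\sigma,r_*]$ and $\xi=0$ on $[2r_*,\infty)$, such that $|\xi'|\le2r_*/\sigma$ on $[0,\sigma]$ and $|\xi'|\le2$ on $[r_*,2r_*]$. Then
\[
Q(\xi)\le\frac{4C_1r_*^2}{\sigma^2}\int_{B_\sigma}tA(t)\,dx+4C_1\int_{\{|x|>r_*\}}tA(t)\,dx-c_1\int_{B_{r_*}\setminus B_\sigma}tA(t)\,dx .
\]
Since $t(r)=O(r)$, the first term tends to $0$ as $\sigma\to0$. So for large $n$, and then for small $\sigma$, we have $Q(\xi)<0$.

\step{Claim 4}{Conclusion.}

The supports of $\xi$ and $\zeta$ are disjoint. Hence $\zeta_\vartheta:=\zeta\cos\vartheta+\xi\sin\vartheta$ satisfies $Q(\zeta_\vartheta)<0$ for all $\vartheta\in[0,\pi]$. For small $a>0$, all the functions $u^{a\zeta_\vartheta}$ have mass greater than $m$. By \eqref{IJ} and Lemma \ref{l:def}, they form a path in $\{I<c\}$ from $u^{a\zeta}$ to $u^{-a\zeta}$. This contradicts Claim 2 and \eqref{in}.
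\end{proof}

The coercive case is much simpler.

\begin{proposition}\label{p:coer}
Assume {\rm(f5)} and let $\Lambda$ be large, independently of $\e$. Then $\|u\|_2^2\le m$ for every $u\in\cK\cap\overline\cO$.
\end{proposition}

\begin{proof}
By (f1), (f5) and \eqref{GN}, we have $E(v)\ge\Psi(v)/2-C$ whenever $\|v\|_2^2\le m'$. Thus $I>c_0$ on $\{\|v\|_2^2=m'\}$ for large $\Lambda$, and so $\overline\cO\subset\{\|v\|_2^2\le m'\}$. If $u\in\overline\cO$ satisfies \eqref{exc}, then $E(u)\le c_0$ gives $K(u)\le C$. For large $\Lambda$ this contradicts \eqref{Kb}.
\end{proof}

\section{Mountain pass type solution}\label{s:mp}

In view of Lemma \ref{l:geo}, Theorems \ref{t:main} and \ref{t:other} are special cases of the following result.

\begin{theorem}\label{t:gen}
Let $N\ge2$ and assume {\rm(f1)}, {\rm(f2)}, {\rm(G)} and either {\rm(f4)} or {\rm(f5)}. Then \eqref{eq} has a positive radial solution $(\lambda,u)$ which satisfies \eqref{alt} and $E(u)\ge\delta_0$.
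\end{theorem}

\begin{proof}
Fix $\Lambda$ so that \eqref{Lam} holds and Proposition \ref{p:super} or Proposition \ref{p:coer} applies. For each small $\e>0$, Proposition \ref{p:well} provides $u_\e\in\cK\cap\overline\cO$, and $\|u_\e\|_2^2\le m$. Let $\lambda_\e:=2h'(\|u_\e\|_2^2)\in[\e,\Lambda]$. Then $J_{\lambda_\e}'(u_\e)=0$, and
\begin{equation}\label{dich}
\lambda_\e=\e\qquad\text{or}\qquad m-\e\le\|u_\e\|_2^2\le m .
\end{equation}
By \eqref{KP}, \eqref{h} and \eqref{cb},
\[
K(u_\e)\le N\Big(c_0+\frac{\Lambda m}2\Big),\qquad E(u_\e)\ge\delta_0-h(m)\ge\delta_0-\frac{\e(m+\Lambda)}2 .
\]
Along a sequence $\e\to0$ we have $u_\e\rightharpoonup u$ and $\lambda_\e\to\lambda\in[0,\Lambda]$. Lemma \ref{l:cpt} (ii) gives $J_\lambda'(u)=0$ and $E(u)\ge\delta_0$. In particular $u\ne0$, and $(\lambda,u)$ is a positive radial solution by Lemma \ref{l:rad}. Clearly $\|u\|_2^2\le m$. If $\lambda>0$, then the convergence is strong, and \eqref{dich} yields $\|u\|_2^2=m$.
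\end{proof}

\section{Liouville Theorems}\label{s:liou}

\begin{proof}[Proof of Proposition \ref{p:liou}]
(i) Let $u$ be a positive radial solution with $\lambda=0$, and let $t=-u'\ge0$. Then $(r^{N-1}A(t))'=r^{N-1}f(u)$. By \eqref{D}, $t\to0$ as $r\to\infty$, so that $A(t)=(\beta_1+o(1))t$.

In case (a), $r^Nu(r)^2\to0$ because $u$ is nonincreasing and belongs to $L^2$. Hence $r^2f(u)/u\ge-o(1)$. The function $Y:=rA(t)/(\beta_1u)$ satisfies $Y\ge rt/u$ and
\[
rY'=Y\Big(\frac{rt}u-(N-2)\Big)+\frac{r^2f(u)}{\beta_1u}\ge Y\big((1-o(1))Y-(N-2)\big)-o(1).
\]
If $Y\ge N-\frac53$ at some large radius, then $rY'\ge Y^2/C$ from there on, and $Y$ blows up at a finite radius. Thus $rt/u\le N-\frac53$ for large $r$, and $u\ge C^{-1}r^{5/3-N}$. For $N\le3$ this contradicts $u\in L^2$.

In case (b), $r^3A(t)$ is nondecreasing and not identically zero for large $r$. So $t\ge C^{-1}r^{-3}$ and $u\ge C^{-1}r^{-2}$, which is not in $L^2(\R^4)$. The cases (a) and (b) are variants of \cite[Proposition 1.6]{BI}.

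In case (c), the Pohozaev identity and $K(u)=\int uf(u)$ give the contradiction
\[
\int F(u)=\Psi(u)-\frac{K(u)}N\le\frac{K(u)}{2^*}=\frac1{2^*}\int uf(u)<\int F(u).
\]

(ii) Conditions (f1)--(f4) are clear. Let $(\lambda,u)$ be a positive radial solution with $\lambda\ge0$. Let $b\ge1$ solve $b^{p-2}=b^{a-2}+\lambda$, and set $v(x):=b^{-1}u(b^{-(p-2)/2}x)$. Since $p>p_2$, we have $\|u\|_2\le\|v\|_2$. With $\theta:=b^{a-p}\in(0,1]$,
\[
-\Delta v=g(v):=v^{p-1}-\theta v^{a-1}-(1-\theta)v .
\]
Fix $s_1>1$ with $s_1^{p-2}<p/a$. Uniformly in $\theta$, we have $g(s)\ge s/C$ for $s\ge s_1$, and $\int_0^sg\le-s^a/C$ for $s\le s_1$. The first bound and comparison with the first Dirichlet eigenvalue show that the ball $\{v>s_1\}$ has radius at most $C$. Outside this ball, the second bound and \eqref{D} give $-v'\ge v^{a/2}/C$. Hence $v\le C(1+r)^{-2/(a-2)}$ there, and this function is in $L^2\cap L^a$ because $a<p_2$.

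Finally, the Pohozaev identity and $\|\nabla v\|_2^2=\int vg(v)$ imply, since $p<2^*$, that
\[
\int v^p\le C\int(v^2+v^a)\le C+C\Big(\int v^p\Big)^{a/p}.
\]
Thus $\|v\|_p$ is bounded, and so is $\|v\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Sufficiency follows from Theorem \ref{t:main} and Proposition \ref{p:liou} (i). For necessity, suppose that $\limsup_{s\to\infty}F(s)/s^{p_q}<\infty$. Then $F(s)\le C(s^{p_2}+s^{p_q})$ for all $s\ge0$. Let $(\lambda,u)$ be a positive radial solution with $\lambda\ge0$. Put $s:=u(0)$, and let $R$ satisfy $u(R)=s/2$. By \eqref{D} and Jensen's inequality,
\[
C\big(s^{p_2}+s^{p_q}\big)\ge F(s)\ge D(0)\ge\frac1R\int_0^RtA(t)\,dr\ge\frac s{2R}\,A\Big(\frac s{2R}\Big).
\]
By \eqref{pow}, this gives $s/R\le Cs^{1+2/N}$. Therefore $\|u\|_2^2\ge|B_1|R^Ns^2/4\ge1/C$, and there is no such solution with small mass.
\end{proof}

\appendix
\section{Regularity and the Pohozaev identity}\label{app}

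\begin{proof}[Proof of Lemma \ref{l:rad}]
Testing with $\min\{u,0\}$ gives $u\ge0$. Put $g(s):=f(s)-\lambda s$. The weak equation for radial functions reads
\begin{equation}\label{int}
r^{N-1}A(u'(r))=-\int_0^r\rho^{N-1}g(u)\,d\rho .
\end{equation}
Since $A\in C^1$ and $A'\ge\beta_1$, we have $u\in C^2((0,\infty))$.

\step{Step 1}{$u\in C^2(\RN)$.}

If $q\ge N$, then $g(u)\in L^N_{\rm loc}(\RN)$, and \eqref{int} shows that $u'$ is bounded near $0$. Let $q<N$ and $\sigma_0:=(N-q)/q$. Since $|\nabla u|\in L^q$, we have $r^{\sigma_0}u(r)\to0$ as $r\to0$. Hence, for each $\delta>0$ there is $r_0\le1$ such that
\[
|g(u)|\le C+\delta^{q-1}r^{-q}u^{q-1}\qquad\text{on }(0,r_0].
\]
Fix $0<\sigma<\min\{\sigma_0,1/(q^*-1)\}$. For $\tau>0$, let $w_\tau:=r^{-\sigma}+\tau r^{-\sigma_0}$ and $M_\tau:=\sup_{(0,r_0]}u/w_\tau<\infty$. As $q+\sigma_0(q-1)<N$, \eqref{int} gives $|u'|\le C+C\delta M_\tau w_\tau/r$. Integrating from $r$ to $r_0$, we obtain
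\[
M_\tau\le u(r_0)+C+C\delta M_\tau ,
\]
with $C$ independent of $\delta$ and $\tau$. We choose $\delta$ small and let $\tau\to0$. This yields $u\le Cr^{-\sigma}$, hence $|g(u)|\le C/r$, and again $u'$ is bounded near $0$.

In all cases $u$ is continuous at $0$. By \eqref{int}, both $u'/r$ and $u''$ tend to $-g(u(0))/(N\beta_1)$ as $r\to0$. This proves Step 1, and also $u'=O(r)$.

\step{Step 2}{Positivity, monotonicity and the identities.}

At a zero of $u$ we have $u'=0$. Since $|g(u)|\le Cu$, \eqref{int} and Gronwall's inequality would give $u\equiv0$. Thus $u>0$.

The function $D=H(|u'|)+F_\lambda(u)$ satisfies $D'=-(N-1)u'A(u')/r$. It is monotone and integrable on $\RN$, so it tends to $0$. Therefore
\[
D(r)=(N-1)\int_r^\infty \frac{u'A(u')}{\rho}\,d\rho ,
\]
which is positive because $u>0$ and $u\to0$.

Suppose that $u'(r_2)>0$ for some $r_2$, and let $r_1<r_2$ be the last zero of $u'$ before $r_2$. There is $r_3>r_2$ with $u(r_3)=u(r_1)$. Then $D(r_3)\ge F_\lambda(u(r_1))=D(r_1)>D(r_3)$, which is absurd. Hence $u$ is nonincreasing, and \eqref{D} holds.

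Finally, integrating \eqref{D} over $\RN$ gives $K(u)-J_\lambda(u)=\frac{N-1}NK(u)$, which is the Pohozaev identity.
\end{proof}

\end{document}
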